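# On the Infeasible Region of Efficient Algorithms for Attributed Graph Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph alignment is believed to be computationally hard in much of the region where it is statistically possible. The published evidence for this concerns restricted classes of algorithms. We give lower bounds against all polynomial-time algorithms, by reduction from planted clique, for networks with attributes on both users and edges.

The model has $n$ users in attribute classes of size $q$, and $L$ Erdős–Rényi layers with edge correlation $\rho$. Exact alignment is statistically possible once $\rho^2L\gtrsim(\log n)/n$, and takes linear time once $\rho^2L\gtrsim(q\log n)/n$. Under the partite hypergraph planted clique conjectures, we prove that no polynomial-time algorithm aligns a constant fraction of the users when $\rho^2L\le\min\{q,\sqrt L\}/n^{1+\epsilon}$. This determines the computational threshold up to a factor $n^{o(1)}$ whenever $L\ge q^2$. When also $q\le n^{1/3}$, the conjecture for graphs suffices and the threshold is determined up to logarithmic factors. The same reduction gives the computational threshold of the planted quadratic assignment problem in Lawler's form.

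## I. Introduction

Graph alignment asks for the hidden correspondence between the vertices of two correlated networks. It is the basic model of de-anonymization: one network is public, the other is released without names, and an attacker tries to match them. Real networks carry attributes. Users have public profiles, and pairs of users interact through many channels or in many time periods. Alignment with user attributes is studied in [1]–[4], and alignment with attributes on both users and edges in [5].

The information-theoretic limits of these problems are largely understood [2], [4], [6], and efficient algorithms are known in smaller regions [1], [3], [7], [8]. Wang, Zhang, Wang and Wang [1] asked whether the gap between the two is a true limitation of polynomial-time computation. For privacy this is the deciding question, since a release is safe only if every efficient attack fails.

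The strongest published evidence for such gaps comes from low-degree polynomials [9]–[11]. Passing from it to all algorithms requires a general low-degree conjecture, some forms of which are false [12]. For sparse PCA and submatrix detection, computational thresholds have instead been derived from the hardness of one concrete problem, planted clique [13]–[16]. To our knowledge, no reduction has located the computational threshold of a graph alignment model.

In this paper, we give such a reduction for networks with user and edge attributes. Write $\lambda=\rho^2L$ for the total signal on a pair of users. For $L\ge q^2$, and up to factors $n^{o(1)}$, the results are as follows.

| Signal | Unlimited computation | Polynomial time |
|---|---|---|
| $1/n\ll\lambda\ll q/n$ | exact alignment | no constant fraction, under planted clique conjectures |
| $\lambda\gg q/n$ | exact alignment | exact alignment in linear time |

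For $L<q^2$ we prove hardness up to $\lambda\approx\sqrt L/n$, so polylogarithmically many layers already produce a gap. The method gives no gap for a single layer. In particular, it does not settle the conjectured threshold at Otter's constant, or the question of [1] in its original regime of one layer and constant correlation.

A reduction faces three obstacles.

1. *The output must be two correlated graphs.* We first build a noisy affinity matrix and then apply it, as a linear operator, to freshly drawn layers.
2. *Degrees carry information about the alignment that a small clique instance cannot supply.* We generate this information first. We then draw a codebook of candidate alignments from the resulting posterior, and let the unknown clique select a codeword.
3. *Clique vertices are independent, but a permutation has no collisions.* We select the permutation in rounds of successively finer blocks, each round keyed by a longer tuple of clique vertices.

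The conversion of bits to Gaussians and Gaussian cloning come from [14], [15]. Using a clique vertex to select a design vector through a linear map comes from Brennan and Bresler [16], and Bresler and Jiang [17] use centered designs for recovery problems. Our sequence of posteriors is a discrete form of stochastic localization [18], and the keyed rounds are in the spirit of Feistel networks [19].

## II. Model

***User attributes.*** The users $[n]$ are publicly partitioned into $n/q$ classes of size $q$. A class consists of the users who share an attribute profile, which corresponds to noiseless attributes in [1]. When $q=n$ there are no user attributes. For convenience, $n$ and $q$ are powers of two.

***Edge attributes and anonymization.*** Let $\Pi^*$ be uniform among the permutations that preserve every class. For each unordered pair $e$ of users and each layer $\ell\in[L]$, independently, let $(A^\ell_e,B^\ell_{\Pi^*(e)})$ be two $\mathrm{Bern}(p)$ variables with correlation coefficient $\rho\ge0$. We observe $(A,B)$ and call this model $\mathcal G(n,q,L,\rho)$. Throughout, $p\in(0,1)$ is a constant, $L\le n^{O(1)}$, and $\lambda=\rho^2L$.

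***Exact and partial alignment.*** An estimator $\hat\Pi$ achieves *exact alignment* if $\mathsf P(\hat\Pi=\Pi^*)\to1$. It achieves *partial alignment* if, for some constant $\delta>0$ and infinitely many $n$, it agrees with $\Pi^*$ on at least $\delta n$ users with probability at least $\delta$.

***Hardness assumptions.*** Fix $R\ge2$ and consider $R$-uniform hypergraphs on $[k]\times[m]$. Under the null hypothesis, each $R$-set is an edge independently with probability $1/2$. Under the planted hypothesis, we also draw $a\in[m]^k$ uniformly and make $\{(i,a_i):i\in[k]\}$ a clique.

**Conjecture $\mathrm{PC}_R$.** *Along any sequence with $k=o(m)$, every randomized polynomial-time test has advantage $o(1)$ in distinguishing the two hypotheses.*

The condition $k=o(m)$ says that the clique is much smaller than the square root of the number of vertices. These are the $k$-partite planted clique conjecture ($R=2$) and its hypergraph versions from [16]. As is customary for such reductions, algorithms know the parameters and may use real arithmetic and Gaussian samples.

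***Other notation.*** We write $\|\cdot\|$ for the Euclidean or operator norm. Spaces of matrices carry the Frobenius norm $\|\cdot\|_F$. A bijection is identified with the indicator vector of its set of pairs $(x,\pi(x))$.

For sets $X,I$ of equal size and weights $H$, the *$H$-weighted law* on bijections $X\to I$ is proportional to $\exp(\sum_xH_{x,\pi(x)})$.

For a linear map $\Psi$ with $\|\Psi\|\le\tau$, define
$$\mathrm{Lin}(\Psi,\tau;\xi)=\Psi\xi+(\tau^2\,\mathrm{Id}-\Psi\Psi^\top)^{1/2}\zeta,$$
where $\zeta$ is a fresh standard Gaussian vector. If $\|\Psi\|>\tau$, we first replace $\Psi$ by $0$. Then
$$\xi\sim\mathcal N(u,\mathrm{Id})\quad\Longrightarrow\quad\mathrm{Lin}(\Psi,\tau;\xi)\sim\mathcal N(\Psi u,\tau^2\,\mathrm{Id}).\tag{1}$$

## III. Main results

**Theorem 1.** *Assume $\mathrm{PC}_2$. Consider $\mathcal G(n,q,L,\rho)$ with $q,L\to\infty$. If*
$$\lambda\le\frac{\min\{q,\sqrt L,n^{1/3}\}}{n\log^{16}n},$$
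*then no polynomial-time algorithm achieves partial alignment.*

**Theorem 2.** *Assume $\mathrm{PC}_R$ for every $R\ge2$. Consider $\mathcal G(n,q,L,\rho)$ with $q,L\to\infty$. If, for some constant $\epsilon>0$,*
$$\lambda\le\frac{\min\{q,\sqrt L\}}{n^{1+\epsilon}},$$
*then no polynomial-time algorithm achieves partial alignment.*

The next theorem is elementary. It shows that these bounds are tight for $L\ge q^2$, and that they are computational rather than statistical.

**Theorem 3.** *There is a constant $C=C(p)$ such that the following hold.*

*(a) If $\lambda\ge C(q\log n)/n$, then Algorithm ClassDegree achieves exact alignment in time $O(n^2L)$.*

*(b) If $\lambda\ge C(\log n)/n$, then exhaustive search achieves exact alignment.*

Theorems 1 and 2 are proved in Section V, and Theorem 3 in Section VI.

### A. Algorithm ClassDegree

Let $\bar A,\bar B$ be the observations standardized to mean zero and variance one.

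- **Step 1: Compute signatures.** For each user $x$, class $c$ and layer $\ell$, let $D_x^{c,\ell}=q^{-1/2}\sum_{x'\in c\setminus\{x\}}\bar A^\ell_{xx'}$. Define $\tilde D_x^{c,\ell}$ from $\bar B$ in the same way.
- **Step 2: Match signatures.** Map $x$ to the user $y$ of its class that maximizes $W_{xy}=\sum_{c,\ell}D_x^{c,\ell}\tilde D_y^{c,\ell}$.

### B. Key schemes

A *key scheme* specifies which clique vertices control which users. It has two ingredients.

- Nested partitions $\mathcal X_0,\dots,\mathcal X_r$ of $[n]$, each into blocks of equal size. The blocks of $\mathcal X_0$ are called *cells*. They have size $w$ and lie inside attribute classes. The blocks of $\mathcal X_r$ are singletons.
- For each $X\in\mathcal X_j$ with $j<r$, a *key set* $J(X)\subseteq[k]$ with $1\le|J(X)|\le h$. It contains the key set of the parent of $X$.

Put $m=k\lceil\log n\rceil^2$. We require that
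$$m^{|J(X)|}|X'|\ge w\log^2n\quad\text{for every child }X'\text{ of a block }X\in\mathcal X_j,\ j\le r-2.\tag{2}$$
For a level $j<r$ and a set $J$, count all children of the blocks $X\in\mathcal X_j$ with $J(X)=J$. Let $g$ be the largest such count. The *cost* of the scheme is
$$\Gamma=\max\{g,\ m^h/w,\ \sqrt{n/w}\}.$$

Let $\mathcal D$ be the set of the $nw$ ordered pairs $(x,y)$ with $x$ and $y$ in the same cell. Cell-preserving permutations are vectors in $\mathbb R^{\mathcal D}$ of squared norm $n$.

Let $\mathcal I_h$ be the set of pairs $(J,\alpha)$ with $J\subseteq[k]$, $1\le|J|\le h$ and $\alpha\in[m]^J$. For $a\in[m]^k$, let $u_h(a)\in\mathbb R^{\mathcal I_h}$ indicate the pairs with $\alpha=a_J$. Define a linear map $\iota:\mathbb R^{\mathcal I_{2h}}\to\mathbb R^{\mathcal I_h\times\mathcal I_h}$ on basis vectors by
$$\iota(\mathbf e_{K,\gamma})=\sum_{\substack{J\cup J'=K\\1\le|J|,|J'|\le h}}\mathbf e_{J,\gamma_J}\mathbf e_{J',\gamma_{J'}}^\top .$$
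These images have disjoint supports of size at most $3^{2h}$. Hence
$$\|\iota\|\le3^h,\qquad\iota(u_{2h}(a))=u_h(a)u_h(a)^\top.\tag{3}$$

### C. Reduction CliqueToAlign

Fix a key scheme with $2h\le R$, and set
$$\theta=\frac1{\log n},\qquad\kappa=\frac1{\Gamma\log^4n},\qquad T=\log_2n,\qquad\sigma_i=\frac{2^{-i}}{\log n}.$$

**Input:** An $R$-uniform hypergraph on $[k+R]\times[m]$, and a guess $z\in[m]^R$ for the clique vertices in the last $R$ parts.

**Step 1: Make two Gaussian copies.** For each $(K,\gamma)\in\mathcal I_{2h}$, read the edge indicator of
$$\{(i,\gamma_i):i\in K\}\cup\{(k+i,z_i):1\le i\le R-|K|\}.$$
Replace a one by a sample from $\mathcal N(\sqrt2\theta,1)$. Replace a zero by a sample with density proportional to $(2\varphi(t)-\varphi(t-\sqrt2\theta))_+$, where $\varphi$ is the standard normal density. Call the resulting vector $S_0$. With $\zeta$ standard Gaussian, let $S=(S_0+\zeta)/\sqrt2$ and $S'=(S_0-\zeta)/\sqrt2$.

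**Step 2: Generate hints.** Draw a uniform cell-preserving permutation $\pi^\circ$. Draw conditionally independent vectors $\xi_i\sim\mathcal N(\sigma_i\pi^\circ,\mathrm{Id})$ in $\mathbb R^{\mathcal D}$ for $1\le i\le T$, and discard $\pi^\circ$.

The posterior of $\pi^\circ$ given $\xi_1,\dots,\xi_i$ is the product over cells of the $H_i$-weighted laws, where $H_i=\sum_{l\le i}\sigma_l\xi_l$. Let $\mu_i$ be its mean. Put $\Delta_0=\mu_0$, $\Delta_i=\mu_i-\mu_{i-1}$, $\mu=\mu_T$ and $H=H_T$.

**Step 3: Draw a codebook.** We assign image sets $I(X,\alpha)$ to blocks, level by level. A cell is its own image. For any other block, $I(X,\alpha)$ depends only on the restriction of $\alpha$ to the key set of its parent.

For $j=0,\dots,r-1$, each $X\in\mathcal X_j$ and each $\alpha\in[m]^{J(X)}$, independently draw an $H$-weighted bijection $X\to I(X,\alpha)$. For each child $X'$ of $X$, let $I(X',\alpha)$ be the image of $X'$ under this bijection.

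Let $\mu(X,I)\in\mathbb R^{\mathcal D}$ be the mean of the $H$-weighted law on bijections $X\to I$, and put
$$f(X,\alpha)=\sum_{X'\text{ child of }X}\mu(X',I(X',\alpha))-\mu(X,I(X,\alpha)).$$
Define $\Phi=\sum_{j<r}\Phi_j:\mathbb R^{\mathcal I_h}\to\mathbb R^{\mathcal D}$ by
$$\Phi_j\mathbf e_{J,\alpha}=\sum_{X\in\mathcal X_j:\,J(X)=J}f(X,\alpha).$$
Every $a\in[m]^k$ selects a permutation $\pi_a$, given by $\{\pi_a(x)\}=I(\{x\},a)$.

**Step 4: Build an affinity matrix.** Define the linear maps
$$\Psi(s)=\frac\kappa\theta\,\Phi\,\iota(s)\,\Phi^\top,\qquad\Psi_i(\xi)=\frac\kappa{\sigma_{i+1}}\big(\xi\Delta_i^\top+\Delta_i\xi^\top\big)\quad(0\le i<T).$$
Compute
$$Y=\mathrm{Lin}(\Psi,2^{-1/2};S)+\sum_{i=0}^{T-1}\mathrm{Lin}(\Psi_i,(2T)^{-1/2};\xi_{i+1})-\kappa\mu\mu^\top$$
and $V=\mathrm{Lin}(\Psi,2^{-1/2};S')$. Extend $Y$ from $\mathcal D\times\mathcal D$ to $[n]^2\times[n]^2$ with independent standard Gaussian entries.

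**Step 5: Generate the layers.** Choose $\rho_0\in[0,1]$ so that thresholding two standard Gaussians of correlation $\rho_0$ at their upper $p$-quantile gives bits of correlation $\rho$.

The *type* of a pair of users is the unordered pair of their cells. For a type containing $d\le w^2$ pairs, form the $d\times d$ matrix
$$M_{\{y,y'\},\{x,x'\}}=\big(Y_{(x,y),(x',y')}+Y_{(x,y'),(x',y)}\big)/\sqrt2\qquad(x<x').$$
Draw a standard Gaussian matrix $G\in\mathbb R^{d\times L}$. Let $\Lambda(M)=(\sqrt2\rho_0/\kappa)MG$ and $G'=\mathrm{Lin}(\Lambda,\sqrt{1-\rho_0^2};M)$. Threshold $G$ and $G'$ to obtain the entries of $A$ and $B$ on the pairs of this type. Finally, relabel $B$ by a uniform class-preserving permutation $\omega$.

**Output:** The pair $(A,B)$. The reduction keeps $\omega$ and $V$.

*Remark 1 (Complexity).* For constant $R$ and $r$, all objects have polynomial size. The weighted laws are sampled by a rapidly mixing Markov chain and their means are estimated by sampling. Section V accounts for the resulting error.

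## IV. Discussion

### A. Comparison to the information-theoretic limits

The sufficient condition in Theorem 3(b) does not involve the user attributes. The computational threshold does. For $L\ge q^2$ it is $q/n$ up to a factor $n^{o(1)}$, so dividing the users into $n^\beta$ classes lowers it by a factor $n^{\beta+o(1)}$. This establishes, for the present model and under the stated conjectures, the effect suggested in [1]: attributes can matter greatly to efficient algorithms even where they are statistically unnecessary. It also shows that comparing degrees into classes is essentially optimal in this regime.

### B. Specialization to networks without user attributes

Taking $q=n$ in Theorems 2 and 3 gives the following.

**Corollary 1.** *Let $q=n$ and $L\ge n^2$. Exact alignment is possible when $\lambda\ge C(\log n)/n$, and takes linear time when $\lambda\ge C\log n$. If $\mathrm{PC}_R$ holds for all $R$, then partial alignment is impossible in polynomial time when $\lambda\le n^{-\epsilon}$, for every constant $\epsilon>0$.*

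Under $\mathrm{PC}_2$ alone, Theorem 1 gives a gap as soon as $L\ge\log^{35}n$.

### C. Specialization to quadratic assignment

Lawler's quadratic assignment problem [20] is to maximize $\pi^\top Y\pi$ over permutations, for a given $n^2\times n^2$ affinity matrix $Y$. In its planted form, $Y=\kappa_0\pi\pi^\top+Z$, where $\pi$ is uniform and $Z$ has independent standard Gaussian entries. Row sums have standard deviation $n$, and mean $\kappa_0n$ on the pairs of $\pi$ and zero elsewhere. They therefore recover $\pi$ when $\kappa_0\ge C\sqrt{\log n}$. This is nearly optimal.

**Corollary 2.** *Assume $\mathrm{PC}_R$ for all $R$. If $\kappa_0\le n^{-\epsilon}$ for a constant $\epsilon>0$, then no polynomial-time algorithm achieves partial alignment from $Y$.*

### D. The remaining region

For $L<q^2$, the range $\sqrt L/n\ll\lambda\ll q/n$ is left open. The loss occurs only in Step 5. The noise in $M$ has operator norm of order $w$, which limits the correlation per layer to about $\kappa/w$. About $w^2$ layers are thus needed to carry all of the signal in $Y$.

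## V. Proof of Theorems 1 and 2

Both theorems follow from one proposition.

**Proposition 1.** *Assume $\mathrm{PC}_R$. Suppose that there are efficiently constructible key schemes with*
$$r=O(1),\quad2h\le R,\quad k=n^{\Theta(1)},\quad w\to\infty,\quad w^2\le L,\quad\Gamma\le n^{3/4}.$$
*If $\lambda\le\Gamma^{-2}\log^{-11}n$, then no polynomial-time algorithm achieves partial alignment.*

### A. Proof of Proposition 1

We first analyze the reduction with exact sampling and exact means. Let $\eta$ be the absolute constant of Lemma 6 in Section VII, and let $C_0$ be a large constant depending on the bound on $r$. Define the error events
$$\begin{aligned}
\mathcal E_1&=\{\|H_i\|_\infty>\eta\text{ for some }i\le T\},\\
\mathcal E_2&=\{\|\Delta_i\|>2^{-i}\sqrt{n/w}\text{ for some }0\le i\le T\},\\
\mathcal E_3&=\{\|\Phi\|^2>C_0\Gamma\log^2n\},
\end{aligned}$$
and let $\mathcal E$ be their union. Outside $\mathcal E$, by (3),
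$$\|\Psi\|\le\frac\kappa\theta3^h\|\Phi\|^2=O\Big(\frac1{\log n}\Big),\qquad\|\Psi_i\|\le4\kappa\sqrt{n/w}\,\log n\le\frac4{\log^3n}.\tag{4}$$
So none of these maps is replaced by zero in Step 4. The following lemmas treat the five steps in order.

**Lemma 1.** *Up to total variation $e^{-\Omega(\log^2n)}$, the following hold. Under the null hypothesis, for every $z$, the vectors $S,S'$ are independent standard Gaussians. Under the planted hypothesis with the correct $z$, given the clique vertices $a\in[m]^k$ in the first $k$ parts, they are independent with law $\mathcal N(\theta u_{2h}(a),\mathrm{Id})$.*

This error is negligible even when summed over all $m^R$ guesses. From now on we take $S,S'$ to have exactly these laws.

**Lemma 2.** $\mathsf P(\mathcal E_1\cup\mathcal E_2)=o(1)$.

**Lemma 3.** *For every $a$, we have $\Phi u_h(a)=\pi_a-\mu$, and the law of $\pi_a$ given the hints is the posterior law of $\pi^\circ$. Moreover, $\mathsf P(\mathcal E_3\setminus\mathcal E_1)=o(1)$.*

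**Lemma 4.** *Under the planted hypothesis with the correct $z$, put $\pi=\pi_a$. Then $(\pi,Y)$ is within total variation $o(1)$ of $(\pi,\kappa\pi\pi^\top+Z)$, where $Z$ is standard Gaussian and independent of $\pi$.*

**Lemma 5.** *In the same setting, $(\omega\circ\pi,A,B)$ is within total variation $o(1)$ of $(\Pi^*,A,B)$ under $\mathcal G(n,q,L,\rho)$.*

Suppose that a polynomial-time algorithm achieves partial alignment with constant $\delta$. We construct a test for planted clique. For each $z\in[m]^R$, run the reduction and then the algorithm, stopped at its time bound, to obtain $\hat\Pi$. Let $\hat u\in\{0,1\}^{\mathcal D}$ be the indicator of $\omega^{-1}\circ\hat\Pi$ restricted to $\mathcal D$. Accept if, for some $z$,
$$\hat u^\top V\hat u\ge n\log n.\tag{5}$$

*Null hypothesis.* The vector $S'$ is used only in $V$. By (1), $V\sim\mathcal N(0,\mathrm{Id}/2)$ independently of $\hat u$. Given $\hat u$, the left side of (5) is a centered Gaussian of variance $\|\hat u\|^4/2\le n^2/2$. Each guess therefore passes with probability at most $e^{-\log^2n}$, and the test accepts with probability $o(1)$.

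*Planted hypothesis.* Consider the correct guess, and put $v=\pi-\mu$. Outside $\mathcal E$, equations (1), (3) and Lemma 3 give $V=\kappa vv^\top+Z'$, where $Z'\sim\mathcal N(0,\mathrm{Id}/2)$ is independent of $(\hat u,v)$ and of $\mathcal E$.

By Lemmas 2, 3 and 5, for infinitely many $n$, with probability at least $\delta-o(1)$ we are outside $\mathcal E$ and $\langle\hat u,\pi\rangle\ge\delta n$. The entries of $\mu$ are then at most $2/w$ by Lemma 6(a), so
$$\langle\hat u,v\rangle\ge\delta n-2n/w\ge\delta n/2.$$
The signal in (5) is thus at least $\kappa\delta^2n^2/4\ge n^{5/4-o(1)}$, while the noise has standard deviation at most $n$. The test accepts with probability at least $\delta-o(1)$.

*Implementation.* Abandon a guess if $\mathcal E_1$ occurs. Otherwise, Lemma 6(c) lets us sample every weighted law within total variation $2^{-n}$. By averaging polynomially many samples, we can estimate all required means within any prescribed inverse polynomial, with probability $1-o(1)$.

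The null analysis holds for every map $\Psi$ chosen independently of $S'$, so these approximations do not affect it. For the planted analysis, condition on $S,S'$, the hints and the codebook, outside $\mathcal E$. Each output of $\mathrm{Lin}$ in Step 4 is then a Gaussian vector of polynomial dimension, with covariance at least $\mathrm{Id}/(4T)$ by (4). The conditioned vectors have polynomially bounded norms with probability $1-o(1)$. The estimates therefore move the means and covariances by an arbitrarily small inverse polynomial, which changes the law of $(Y,V)$ by $o(1)$.

The test runs in time polynomial in $n$, and hence in $km$. Since $k+R=o(m)$, this contradicts $\mathrm{PC}_R$. ∎

### B. Proof of Theorem 1

Let $w$ be the largest power of two not exceeding $\min\{q,\sqrt L,n^{1/3}\}$. Take $r=h=1$, $R=2$ and $k=\lceil\sqrt{nw}\rceil$. Give each cell a single key, using the $k$ keys as evenly as possible. Condition (2) is vacuous. Since $w^3\le n$,
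$$g\le n/k+w\le2\sqrt{n/w}.$$
Hence $\Gamma\le3\sqrt{n/w}\log^2n$ for large $n$, and
$$\Gamma^{-2}\log^{-11}n\ge\frac w{9n\log^{15}n}\ge\frac{\min\{q,\sqrt L,n^{1/3}\}}{n\log^{16}n}.$$
Proposition 1 applies. ∎

### C. Proof of Theorem 2

Put $Q=\min\{q,\sqrt L\}$. Theorem 1 covers those $n$ with $Q\le n^{1/3}$, so assume $Q>n^{1/3}$. Fix an integer $s\ge\max\{10,6/\epsilon\}$ and choose:

- $b$, the largest power of two with $b\le n^{1/s}$;
- $r$, the largest integer with $b^r\le Q$, and $w=b^r$;
- $t$, the least positive integer with $b^{2t}\ge n/w$.

For large $n$ we have $1\le r\le2s$, $t\le s$ and $b^t\le b\sqrt{n/w}$.

Label the cells by strings in $[b]^t$, using each string at most $b^t$ times. Split every non-singleton block into $b$ equal children, labeled by appending one digit. Let $h=t+r-1$ and identify the keys with $[h]\times[b]$, so $k=hb$. A non-singleton block with label $(d_1,\dots,d_l)$ receives the key set $\{(1,d_1),\dots,(l,d_l)\}$.

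A block at level $j$ has $t+j\ge j+1$ keys, and its children have size $wb^{-j-1}$. Since $m\ge b\log^2n$, condition (2) holds. Also,
$$g\le b^{t+1},\qquad m^h/w=(h\lceil\log n\rceil^2)^h\,b^{t-1}.$$
So $\Gamma\le b^2\sqrt{n/w}\le n^{3/4}$ for large $n$. As $w>Q/b$,
$$\Gamma^{-2}\log^{-11}n\ge\frac Q{nb^5\log^{11}n}\ge\frac Q{n^{1+\epsilon}}.$$
Proposition 1 applies with $R=6s$. ∎

*Proof of Corollary 2.* Use this scheme with $q=Q=n$. Then $\Gamma\le b^{5/2}$, so $\kappa\ge n^{-\epsilon}\ge\kappa_0$ for large $n$. Replace Step 5 by computing $\mathrm{Lin}((\kappa_0/\kappa)\mathrm{Id},1;Y)$ and relabeling each index $(x,y)$ as $(x,\omega(y))$. By Lemma 4, the result is within $o(1)$ of the planted model with permutation $\omega\circ\pi$. The analysis of test (5) is unchanged. ∎

## VI. Proof of Theorem 3

By symmetry, take $\Pi^*$ to be the identity. Below, $c_0>0$ depends only on $p$.

(a) Let $N=n/q$, and fix $x,y$ in the same class. The $NL$ summands of $W_{xy}$ involve disjoint sets of edge variables, so they are independent. Each is a product of two sub-Gaussian variables and has sub-exponential norm $O(1)$. We have $\mathsf EW_{xx}=\rho L(n-1)/q$, and $\mathsf EW_{xy}=\rho L/q$ for $y\ne x$. For $n\ge4$ these differ by at least $\rho NL/2$. Bernstein's inequality gives
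$$\mathsf P\big(|W_{xy}-\mathsf EW_{xy}|\ge\rho NL/4\big)\le2e^{-c_0\lambda N}.$$
A union bound over at most $n^2$ pairs proves exact alignment. The two steps take time $O(n^2L)$ and $O(nq\cdot NL)=O(n^2L)$.

(b) Maximize $\sum_{e,\ell}\bar A_e^\ell\bar B^\ell_{\pi(e)}$ over permutations $\pi$. If $\pi$ moves $j$ users, it moves at least $j(n-2)/2$ pairs. The score of the identity exceeds that of $\pi$ by
$$\sum_\ell\sum_{e:\,\pi(e)\ne e}\bar A^\ell_e\big(\bar B^\ell_e-\bar B^\ell_{\pi(e)}\big).$$
Each term is bounded and has mean $\rho$. Color the moved pairs with three colors so that $e$ and $\pi(e)$ always differ. Terms of one color are independent. By Hölder's inequality and Hoeffding's lemma, the sum is nonpositive with probability at most $e^{-c_0\lambda jn}$. At most $n^j$ permutations move $j$ users, and a union bound finishes the proof. ∎

## VII. Proof of Lemmas

We first record a property of weighted laws. The spectral gap argument in part (b) is due to Caputo [21].

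**Lemma 6.** *There is an absolute constant $\eta>0$ with the following property. Let $|X|=|I|=d\le n$ and $\|H\|_\infty\le\eta$, and let $\pi:X\to I$ have the $H$-weighted law. Then:*

*(a) $\mathsf P(\pi(x)=y)\le2/d$ for all $x,y$, and hence $\|\mathsf E\pi\|^2\le2$;*

*(b) $\mathrm{Cov}(\pi)\preceq(12/d)\,\mathrm{Id}$ on $\mathbb R^{X\times I}$;*

*(c) the law can be sampled within total variation $2^{-n}$ in time $n^{O(1)}$.*

We also use two known results.

**Lemma 7** (derivative of the MMSE; see [18], [22]). *Let $U$ be a finitely supported random vector and $\zeta$ an independent standard Gaussian vector. Let $\Sigma_s=\mathrm{Cov}(U\mid\sqrt sU+\zeta)$. Then $\frac d{ds}\mathsf E\operatorname{tr}\Sigma_s=-\mathsf E\|\Sigma_s\|_F^2$.*

**Lemma 8** (matrix Chernoff bound [23, Theorem 1.1]). *Let $P_i$ be independent positive semidefinite $D\times D$ matrices with $\|P_i\|\le K$ and $\|\sum_i\mathsf EP_i\|\le\nu$. For $t\ge e\nu$,*
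$$\mathsf P\Big(\Big\|\sum_iP_i\Big\|\ge t\Big)\le D\,(e\nu/t)^{t/K}.$$

### A. Proof of Lemma 1

Distinct pairs $(K,\gamma)$ read distinct $R$-sets. Under the null hypothesis, all bits read are independent and fair. Under the planted hypothesis with the correct guess, the bits with $\gamma=a_K$ equal one and the others are independent and fair.

We have $2\varphi(t)\ge\varphi(t-\sqrt2\theta)$ for $t\le(\log2)/(\sqrt2\theta)$. The negative part of $2\varphi(t)-\varphi(t-\sqrt2\theta)$ therefore has mass $e^{-\Omega(\log^2n)}$. So a fair bit is mapped to $\mathcal N(0,1)$ up to this error, and there are polynomially many bits.

Finally, $(S_0,\zeta)\mapsto(S,S')$ is an orthogonal map, and each copy has mean $\mathsf ES_0/\sqrt2$. ∎

### B. Proof of Lemma 2

Let $s_i=\sum_{l\le i}\sigma_l^2\le\log^{-2}n$. The vector $H_i$ is a sufficient statistic for the first $i$ hints, and $(\pi^\circ,H_i)$ has the law of $(\pi^\circ,s_i\pi^\circ+\sqrt{s_i}\zeta)$. Uniformly in $s\le s_T$,
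$$\mathsf P\big(\|s\pi^\circ+\sqrt s\zeta\|_\infty>\eta\big)=e^{-\Omega(\log^2n)}.\tag{6}$$
This gives $\mathsf P(\mathcal E_1)=o(1)$.

Apply Lemma 7 with $U=\pi^\circ$. The matrix $\Sigma_s$ is block diagonal over cells. Outside the event in (6), Lemma 6(b) gives
$$\|\Sigma_s\|_F^2\le nw\,(12/w)^2=144n/w.$$
Also $\|\Sigma_s\|_F\le\operatorname{tr}\Sigma_s\le n$ always. Hence $\mathsf E\|\Sigma_s\|_F^2\le145n/w$ for large $n$. Since $(\mu_i)$ is a martingale, for $i\ge1$,
$$\mathsf E\|\Delta_i\|^2=\mathsf E\operatorname{tr}\Sigma_{s_{i-1}}-\mathsf E\operatorname{tr}\Sigma_{s_i}\le145\,\sigma_i^2\,n/w.$$
By Markov's inequality, $\|\Delta_i\|>2^{-i}\sqrt{n/w}$ has probability at most $145/\log^2n$. All entries of $\Delta_0$ equal $1/w$, so $\|\Delta_0\|=\sqrt{n/w}$. A union bound gives $\mathsf P(\mathcal E_2)=O(1/\log n)$. ∎

### C. Proof of Lemma 3

*The identity and the law.* The sum $\Phi u_h(a)=\sum_{j<r}\sum_{X\in\mathcal X_j}f(X,a_{J(X)})$ telescopes. The terms for singletons add up to $\pi_a$, and those for cells add up to $-\mu$.

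Under a weighted law, given the images of the blocks of a partition, the restrictions to the blocks are independent and again have weighted laws. For fixed $a$, distinct blocks use independent draws in Step 3. By induction on $j$, the images $(I(X,a))_{X\in\mathcal X_j}$ have the same joint law as under the posterior. The case $j=r$ gives the law of $\pi_a$.

*Counting images.* Fix hints outside $\mathcal E_1$. For $X\in\mathcal X_j$ with $j<r$, let
$$c(X,y)=\big|\{\alpha\in[m]^{J(X)}:y\in I(X,\alpha)\}\big|.$$
We claim that with probability $1-o(1)$, for all such $X$ and all $y$,
$$c(X,y)\le4^j\,m^{|J(X)|}\,|X|/w.\tag{7}$$
This is immediate for $j=0$. Suppose it holds for $X\in\mathcal X_j$ with $j\le r-2$, and let $X'$ be a child of $X$.

Condition on the draws at levels before $j$. The number of $\alpha\in[m]^{J(X)}$ with $y\in I(X',\alpha)$ is a sum of $c(X,y)$ independent indicators. By Lemma 6(a), each has mean at most $2|X'|/|X|$. The sum thus has mean at most $\bar c=2\cdot4^jm^{|J(X)|}|X'|/w$, and $\bar c\ge\log^2n$ by (2). By the Chernoff bound, it exceeds $2\bar c$ with probability at most $e^{-\bar c/3}$. Multiplying by $m^{|J(X')|-|J(X)|}$ gives (7) for $X'$, and a union bound proves the claim.

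*Bounding the norm.* Fix $j$ and condition on the draws at earlier levels, assuming that (7) holds at level $j$. The vectors $f(X,\alpha)$ with $X\in\mathcal X_j$ are then independent.

If $\beta$ is the bijection drawn for $(X,\alpha)$, then
$$f(X,\alpha)=\mathsf E[\beta\mid\text{images of the children}]-\mathsf E\beta.$$
So $f(X,\alpha)$ has mean zero, and its covariance is at most that of $\beta$. By Lemma 6(b), this is at most $12/|X|$ times the projection onto the coordinates $X\times I(X,\alpha)$.

The vector $f(X,\alpha)$ is a difference of two nonnegative vectors. If $X$ has $b_X$ children, Lemma 6(a) gives $\|f(X,\alpha)\|^2\le2b_X+2\le4b_X$.

Fix a key set $J$ and write $F_\alpha=\Phi_j\mathbf e_{J,\alpha}$. Different blocks contribute to disjoint coordinates, so $\|F_\alpha\|^2\le4g$. Cross terms between blocks have mean zero, so (7) gives
$$\Big\|\sum_\alpha\mathsf EF_\alpha F_\alpha^\top\Big\|\le\max_{X,y}\frac{12\,c(X,y)}{|X|}\le\nu:=12\cdot4^r\,\frac{m^h}w.$$
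By Lemma 8,
$$\Big\|\sum_\alpha F_\alpha F_\alpha^\top\Big\|\le e^2\nu+4g\log^2n$$
except with probability $n^2e^{-\log^2n}$.

Different key sets at level $j$ also contribute to disjoint coordinates. Hence $\|\Phi_j\|^2$ is the maximum of the left side over the at most $n$ key sets in use. A union bound and $\|\Phi\|\le\sum_j\|\Phi_j\|$ give $\|\Phi\|^2\le C_0\Gamma\log^2n$ with probability $1-o(1)$. ∎

### D. Proof of Lemma 4

It suffices to consider the entries in $\mathcal D\times\mathcal D$. The clique $a$ is independent of the hints and the codebook. By Lemma 3, $(\pi,\xi_1,\dots,\xi_T)$ has the same law as $(\pi^\circ,\xi_1,\dots,\xi_T)$. Thus, given $\pi$, the hints are independent with laws $\mathcal N(\sigma_i\pi,\mathrm{Id})$, although they were generated without knowledge of $\pi$.

Let $\Psi$ and $\Psi_i$ denote the maps after any replacement by zero, and define
$$\begin{aligned}
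Z_i&=\mathrm{Lin}(\Psi_i,(2T)^{-1/2};\xi_{i+1})-\Psi_i(\sigma_{i+1}\pi),\\
Z_*&=\mathrm{Lin}(\Psi,2^{-1/2};S)-\Psi(\theta u_{2h}(a)).
\end{aligned}$$
The map $\Psi_i$ depends only on $\xi_1,\dots,\xi_i$. Given these hints, $\pi$ and $Z_0,\dots,Z_{i-1}$, equation (1) shows that $Z_i\sim\mathcal N(0,\mathrm{Id}/(2T))$. So the $Z_i$ are independent of one another and of $\pi$.

Likewise, $Z_*\sim\mathcal N(0,\mathrm{Id}/2)$ given $a$, the hints, the codebook and all the $Z_i$. Therefore $Z=Z_*+\sum_iZ_i$ is standard Gaussian and independent of $\pi$.

With $v=\pi-\mu$, we have
$$\pi\pi^\top=vv^\top+\pi\mu^\top+\mu\pi^\top-\mu\mu^\top,\qquad\mu=\sum_{i=0}^T\Delta_i.$$
Outside $\mathcal E$, we have $\Psi(\theta u_{2h}(a))=\kappa vv^\top$ and $\Psi_i(\sigma_{i+1}\pi)=\kappa(\pi\Delta_i^\top+\Delta_i\pi^\top)$. Hence
$$Y=\kappa\pi\pi^\top+Z-\kappa\big(\pi\Delta_T^\top+\Delta_T\pi^\top\big).$$
The last term has Frobenius norm at most $2\kappa\sqrt n\,2^{-T}\sqrt{n/w}\le2n^{-1/2}$.

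Condition on $a$, the hints, the codebook and the $Z_i$. That term is then a fixed shift of the Gaussian $Z_*$, and removing it costs $O(n^{-1/2})$ in total variation. Since $\mathsf P(\mathcal E)=o(1)$, the lemma follows. ∎

### E. Proof of Lemma 5

Expand the standardized threshold function in orthonormal Hermite polynomials, with coefficients $c_i$. Then $\rho=\sum_{i\ge1}c_i^2\rho_0^i$, where $\sum_ic_i^2=1$ and $c_1\ne0$. So $\rho_0$ exists and $\rho_0\le\rho/c_1^2$. The hypothesis $\lambda\le\kappa^2/\log^3n$ gives $\rho_0\sqrt L=O(\kappa\log^{-3/2}n)$.

By Lemma 4, we may take $Y=\kappa\pi\pi^\top+Z$. Condition on $\pi$. It permutes the pairs of each type; let $P$ be the corresponding permutation matrix. Distinct entries of the matrices $M$ use distinct entries of $Y$. So $M-(\kappa/\sqrt2)P$ is standard Gaussian, independently across types.

By the standard tail bound for the norm of a Gaussian matrix, with probability $1-o(1)$ every type satisfies
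$$\|G\|\le\sqrt d+\sqrt L+\log n\le3\sqrt L\log n,$$
where we used $d\le w^2\le L$. On this event,
$$\|\Lambda\|=\sqrt2\rho_0\|G\|/\kappa=O(\log^{-1/2}n)\le\sqrt{1-\rho_0^2}.$$
By (1), given $G$, the matrix $G'$ has law $\mathcal N(\rho_0PG,(1-\rho_0^2)\mathrm{Id})$.

Up to total variation $o(1)$, the pairs $(G_{e,\ell},G'_{\pi(e),\ell})$ are therefore independent standard Gaussian pairs with correlation $\rho_0$. Thresholding gives the required Bernoulli pairs. Finally, $\pi$ preserves classes, so $\omega\circ\pi$ is uniform among class-preserving permutations. ∎

### F. Proof of Lemma 6

(a) Exchanging the values $y$ and $y'$ changes the weight of a bijection by a factor at most $e^{4\eta}$. So $\mathsf P(\pi(x)=y)\le e^{4\eta}\mathsf P(\pi(x)=y')$. Average over $y'$ and take $e^{4\eta}\le2$. The norm bound follows because the entries of $\mathsf E\pi$ sum to $d$.

(b) For $d\le2$, use $\operatorname{tr}\mathrm{Cov}(\pi)\le d$. Let $d\ge3$. For a pair $e\subset X$, let $Q_e$ be the orthogonal projection $\psi\mapsto\psi-\mathsf E[\psi\mid\pi|_{X\setminus e}]$. Put $\mathcal L=\sum_eQ_e$, and for a triple $U\subseteq X$ put $\mathcal L_U=\sum_{e\subset U}Q_e$.

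For disjoint $e,e'$ the projections commute, so $Q_eQ_{e'}\succeq0$. Every pair lies in $d-2$ triples, and two distinct overlapping pairs lie in exactly one. Therefore
$$\mathcal L^2\succeq\sum_U\mathcal L_U^2-(d-3)\mathcal L.$$
Given $\pi$ outside $U$, the operator $\mathcal L_U$ acts on functions of six bijections, and its kernel is the constants. For $H=0$ its nonzero eigenvalues are $3/2$ and $3$. By continuity they are at least $4/3$ if $\eta$ is a small enough absolute constant. Thus $\mathcal L_U^2\succeq\frac43\mathcal L_U$, and
$$\mathcal L^2\succeq\Big(\tfrac43(d-2)-(d-3)\Big)\mathcal L=\tfrac{d+1}3\,\mathcal L.$$
The kernel of $\mathcal L$ is the constants, so
$$\mathrm{Var}(\psi)\le\frac3d\sum_e\mathsf E(Q_e\psi)^2.\tag{8}$$
For $\psi=\langle u,\pi\rangle$ and $e=\{x,x'\}$,
$$\mathsf E(Q_e\psi)^2\le\tfrac14\,\mathsf E\big(u_{x,\pi(x)}+u_{x',\pi(x')}-u_{x,\pi(x')}-u_{x',\pi(x)}\big)^2\le\frac4d\sum_y\big(u_{xy}^2+u_{x'y}^2\big),$$
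by Cauchy–Schwarz and part (a). The sum over $e$ is at most $4\|u\|^2$. By (8), $\mathrm{Var}\langle u,\pi\rangle\le12\|u\|^2/d$.

(c) Consider the chain that picks a uniform pair $e$ and resamples $\pi$ on $e$. Its transition operator $\mathrm{Id}-\mathcal L/\binom d2$ is positive semidefinite and has spectral gap $\Omega(1/d)$. Every bijection has probability at least $e^{-2\eta d}/d!$. So $O(d(d\log d+n))$ steps suffice. ∎

## References

[1] Z. Wang, N. Zhang, W. Wang, and L. Wang, "On the feasible region of efficient algorithms for attributed graph alignment," *IEEE Trans. Inf. Theory*, 2024. arXiv:2201.10106.

[2] N. Zhang, Z. Wang, W. Wang, and L. Wang, "Attributed graph alignment," *IEEE Trans. Inf. Theory*, 2024. arXiv:2102.00665.

[3] Z. Wang, W. Wang, and L. Wang, "Efficient algorithms for attributed graph alignment with vanishing edge correlation," arXiv:2308.09210.

[4] D. Huang, C. Tian, and P. Yang, "Attributed network alignment: Statistical limits and efficient algorithm," arXiv:2604.04365.

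[5] S. Zhang and H. Tong, "FINAL: Fast attributed network alignment," *KDD*, 2016.

[6] Y. Wu, J. Xu, and S. H. Yu, "Settling the sharp reconstruction thresholds of random graph matching," *IEEE Trans. Inf. Theory*, 2022.

[7] C. Mao, Y. Wu, J. Xu, and S. H. Yu, "Random graph matching at Otter's threshold via counting chandeliers," *STOC*, 2023.

[8] J. Ding and Z. Li, "A polynomial-time iterative algorithm for random graph matching with non-vanishing correlation," arXiv:2306.00266.

[9] J. Ding, H. Du, and Z. Li, "Low-degree hardness of detection for correlated Erdős–Rényi graphs," *Ann. Statist.*, 2025.

[10] Z. Li, "Algorithmic contiguity from low-degree conjecture and applications in correlated random graphs," *APPROX/RANDOM*, 2025.

[11] B. Even and L. Ganassali, "Statistical-computational gap in multiple Gaussian graph alignment," arXiv:2512.00610.

[12] R.-D. Buhai, J.-T. Hsieh, A. Jain, and P. K. Kothari, "The quasi-polynomial low-degree conjecture is false," *FOCS*, 2025.

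[13] Q. Berthet and P. Rigollet, "Complexity theoretic lower bounds for sparse principal component detection," *COLT*, 2013.

[14] Z. Ma and Y. Wu, "Computational barriers in minimax submatrix detection," *Ann. Statist.*, 2015.

[15] M. Brennan, G. Bresler, and W. Huleihel, "Reducibility and computational lower bounds for problems with planted sparse structure," *COLT*, 2018.

[16] M. Brennan and G. Bresler, "Reducibility and statistical-computational gaps from secret leakage," *COLT*, 2020. arXiv:2005.08099.

[17] G. Bresler and T. Jiang, "Detection-recovery and detection-refutation gaps via reductions from planted clique," *COLT*, 2023.

[18] A. El Alaoui and A. Montanari, "An information-theoretic view of stochastic localization," *IEEE Trans. Inf. Theory*, 2022.

[19] M. Luby and C. Rackoff, "How to construct pseudorandom permutations from pseudorandom functions," *SIAM J. Comput.*, 1988.

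[20] E. L. Lawler, "The quadratic assignment problem," *Management Science*, 1963.

[21] P. Caputo, "On the spectral gap of the Kac walk and other binary collision processes," *ALEA*, 2008. arXiv:0807.3415.

[22] M. Payaró and D. P. Palomar, "Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, 2009.

[23] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, 2012.
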